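\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Kneser graphs of generalized associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kneser graph of a finite Coxeter group has the clusters as vertices, and two clusters are
adjacent if they are disjoint. Its chromatic number was determined in type~$A$ by Molnar, Pohoata,
Zheng and Zhu. We show that for an irreducible group of rank~$n$ and Coxeter number~$h$ it equals
$\max(n,\lceil h/2\rceil)+1$ if and only if the type is not~$E_6$. In type~$E_6$ it is $8$ or~$9$.

The fractional chromatic number is $h/2+1$ in every type. Our lower bounds are combinatorial. In
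particular, we obtain a proof of the type~$A$ theorem that does not use the Borsuk--Ulam theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Kneser graph} of a family of sets has the members of the family as vertices, and two
members are adjacent if they are disjoint. A proper colouring of this graph is a partition of the
family into \emph{intersecting} subfamilies, that is, subfamilies in which any two members meet. For
the $k$-subsets of a finite set, the chromatic number was conjectured by M.~Kneser in 1955 and
established by L.~Lov\'asz in 1978, by means of the Borsuk--Ulam theorem~\cite{lovasz}.

Another natural family consists of the triangulations of a convex polygon, each viewed as its set of
diagonals. G.~Kalai asked how large its intersecting subfamilies can be, see~\cite{leader_tan}.
Recently A.~Molnar, C.~Pohoata, M.~Zheng and D.~G.~Zhu proved that the Kneser graph of the
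triangulations of an $(n+3)$-gon has chromatic number $n+1$,~\cite{mpzz}. They view it as the Kneser
graph of a polytope, the associahedron, in which two vertices are adjacent if no facet contains both.
Their lower bound comes from a topological criterion which, for suitable $n$-dimensional polytopes,
yields the bound $n+1$. Hamilton cycles in the same graph are studied in~\cite{mpz}.

The associahedron is the type~$A$ member of the family of \emph{generalized associahedra}, introduced
by S.~Fomin and A.~Zelevinsky~\cite{fz} and realized as convex polytopes in~\cite{cfz,hlt}. There is
one for each finite Coxeter group, and the role of triangulations is played by \emph{clusters}. One
is thus led to ask for a Lov\'asz--Kneser theorem in the other types. We are not aware of earlier
results on this question.

We determine the chromatic number for all infinite families and for five of the six exceptional
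groups. It is in general larger than $n+1$, and a single formula covers all these cases. We prove
that the formula fails in the remaining type~$E_6$. There we fall short of the exact value and
determine it only up to one.

The results are stated in \S\ref{sse:chromatic} and \S\ref{sse:ears}. They are proved in
\S\ref{sec:ears}, \S\ref{sec:polygons} and \S\ref{sec:E6}, and some questions are collected in
\S\ref{sec:remarks}.

\subsection{The chromatic number}\label{sse:chromatic}

Throughout, $(W,S)$ is an irreducible finite Coxeter system of rank~$n$ with Coxeter number~$h$,
simple roots~$\alpha_s$ and fundamental weights~$\omega_s$. The \emph{cluster complex}~$\Delta(W)$ is
a flag simplicial sphere of dimension $n-1$ whose vertices are the positive roots and the negative
simple roots, see~\cite{fz} and, for the non-crystallographic types,~\cite{fr}. Two vertices are
\emph{compatible} if they span an edge, and the facets are the \emph{clusters}. For a simplicial
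complex~$\Delta$ we write $\KG(\Delta)$ for the Kneser graph of its facets, and we put
$\KG(W)=\KG(\Delta(W))$. This is the Kneser graph of the generalized associahedron in the sense
of~\cite{mpzz}.

\begin{thm}\label{thm:main}
If $W$ is not of type~$E_6$, then
\[
  \chi(\KG(W))=\max\bigl(n,\lceil h/2\rceil\bigr)+1 .
\]
If $W$ is of type~$E_6$, the right-hand side equals~$7$, whereas $\chi(\KG(W))\in\{8,9\}$.
\end{thm}

\noindent
Explicitly, the values are the following.
\[
\begin{array}{c|cccccccccc}
 W    & A_n & B_n & D_n  & E_6 & E_7 & E_8 & F_4 & H_3 & H_4 & I_2(m)\\ \hline
 h    & n+1 & 2n  & 2n-2 & 12  & 18  & 30  & 12  & 10  & 30  & m\\
 \chi & n+1 & n+1 & n+1  & 8\text{ or }9 & 10 & 16 & 7 & 6 & 16 & \lceil m/2\rceil+1
\end{array}
\]

\begin{rem}\textnormal{
The first column is the theorem of~\cite{mpzz}. Our argument for type~$D$ starts from type~$A$ and
proves the lower bound for both families at once, without topology.}
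\end{rem}

\subsection{Ears and fractional colourings}\label{sse:ears}

The clusters containing a given vertex of~$\Delta(W)$ form an intersecting family, called a
\emph{star}. So every set of vertices that meets all clusters gives a colouring. For a polygon, such
a set is formed by the \emph{ears}, the diagonals that cut off a triangle. The next statement
provides an analogue in other types.

\begin{prop}\label{prop:ears}
Let $W$ be of type $B_n$, $E_7$, $E_8$, $F_4$, $H_3$ or~$H_4$. There is a set of $h/2+1$ vertices
of~$\Delta(W)$ that meets every cluster.
\end{prop}

The \emph{fractional chromatic number}~$\chi_f(\KG(W))$ is the least total weight of a nonnegative
weighting of the intersecting families in which every cluster is covered with weight at least~$1$.
For this parameter there is no exceptional type.

\begin{thm}\label{thm:fractional}
For every irreducible finite Coxeter group, $\chi_f(\KG(W))=h/2+1$.
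\end{thm}

\subsection{About the proofs}

The lower bound $h/2+1$ comes from $h+2$ clusters arranged in a cycle in which only consecutive ones
meet. To prove Proposition~\ref{prop:ears} we attach to each cluster $n$ reflections that
generate~$W$, and we show that $n-1$ of them always lie in a parabolic subgroup of one prescribed
type.

In types~$A$ and~$D$ the chromatic number exceeds the fractional one in general. Here we pass from
rank $n-1$ to rank~$n$ by flipping an ear. This embeds the graph obtained from the smaller Kneser
graph by J.~Mycielski's construction~\cite{mycielski} into the larger one. The optimal colouring in
type~$D$ uses two classes that are not stars. Type~$E_6$ is treated through an explicit table of
compatibilities.

\section{Columns, reflections and the proof of Proposition~\ref{prop:ears}}\label{sec:ears}

We use the description of the cluster complex by subwords. Write $S=S_0\sqcup S_1$, where the
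elements of each part commute pairwise. Fix a word $c_0$ listing~$S_0$ and a word $c_1$
listing~$S_1$, and put $c=c_0c_1$. For $t\in\Z$ we read $S_t$ and~$c_t$ with $t$ modulo~$2$. Both
alternating products of $h$ factors $c_0,c_1$ are reduced words for the longest element~$w_0$.
Consider the word
\[
  Q=c_0c_1c_2\cdots c_{h+1}.
\]
To the position of the letter~$s$ in the factor~$c_t$ we assign the root
\[
  \beta(s,t)=
  \begin{cases}
    -\alpha_s & \text{if } t\in\{0,1\},\\
    c_2c_3\cdots c_{t-1}(\alpha_s) & \text{if } 2\le t\le h+1 .
  \end{cases}
\]
We extend this to all $t\in\Z$ and $s\in S_t$ by $\beta(s,t+h+2)=\beta(w_0sw_0,t)$. The following
facts are known, see~\cite{fz,fr} and~\cite[Theorem~2.2]{cls}.
\begin{enumerate}
\item[(C1)] The map~$\beta$ identifies the positions of~$Q$ with the vertices of~$\Delta(W)$. A set
of positions is a cluster if and only if deleting it from~$Q$ leaves a reduced word for~$w_0$.
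\item[(C2)] The shift $\beta(s,t)\mapsto\beta(s,t+2)$ is an automorphism of~$\Delta(W)$.
\item[(C3)] The vertices compatible with~$-\alpha_s$ are those in which $\alpha_s$ has
coefficient~$0$. They span the cluster complex of the parabolic subgroup~$W_{S\setminus s}$, which is
the join of the cluster complexes of its irreducible factors.
\end{enumerate}

For $t\in\Z/(h+2)$, the \emph{column}~$V_t$ is the set of positions of the factor~$c_t$. Deleting two
cyclically consecutive columns from~$Q$ leaves an alternating product of $h$ factors. So by~(C1) each
\[
  C_t=V_t\cup V_{t+1}
\]
is a cluster.

\begin{lem}\label{lem:columns}
We have $\chi_f(\KG(W))\ge h/2+1$, and hence $\chi(\KG(W))\ge\lceil h/2\rceil+1$.
\end{lem}

\begin{proof}
For $n=1$ the Kneser graph is an edge and $h=2$. For $n\ge2$ the $h+2\ge5$ clusters~$C_t$ are
distinct, and two of them meet only if they are cyclically consecutive. An intersecting family
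therefore contains at most two of them.
\end{proof}

The reflections in the next lemma are those of the root configuration of a cluster, as considered
in~\cite{cls,ps}. We include the short proof.

\begin{lem}\label{lem:reflections}
Let $v_1<\dots<v_n$ be the positions of a cluster and let $s_1,\dots,s_n$ be their letters. There are
reflections $r_1,\dots,r_n$ that generate~$W$ and have the following property. For each~$i$, the
common fixed space of the $r_j$ with $j\ne i$ is a line whose pointwise stabilizer is conjugate
to~$W_{S\setminus s_i}$.
\end{lem}

\begin{proof}
Let $w_i$ be the product of the letters of~$Q$ that precede~$v_i$ and are not in the cluster, and put
$r_i=w_is_iw_i^{-1}$. For $J\subseteq\{1,\dots,n\}$, the word obtained from~$Q$ by deleting the
positions~$v_j$ with $j\notin J$ has product
\begin{equation}\label{eq:product}
  \Bigl(\prod_{j\in J}r_j\Bigr)w_0,
\end{equation}
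where the factors are taken in increasing order. The product of~$Q$ is~$cw_0$, so
$r_1\cdots r_n=c$. The Hurwitz action is transitive on the factorizations of~$c$ into
$n$~reflections~\cite[Proposition~1.6.1]{bessis}, and it preserves the group generated by the
factors. Hence $r_1,\dots,r_n$ generate~$W$.

Fix~$i$, write $s=s_i$, and let $p$ be the product of all letters of~$Q$ that precede~$v_i$. Deleting
only~$v_i$ from~$Q$ gives the product $psp^{-1}cw_0$. By~\eqref{eq:product},
\[
  \prod_{j\ne i}r_j=p\,(s\cdot p^{-1}cp)\,p^{-1}.
\]
As $Q$ is a prefix of $ccc\cdots$, the element $p^{-1}cp$ is given by the cyclic rotation of the
word~$c$ that begins with~$s$. So $s\cdot p^{-1}cp$ is a Coxeter element of~$W_{S\setminus s}$, and
its fixed space is~$\R\omega_s$. The common fixed space of the $r_j$ with $j\ne i$ has dimension at
least one and is fixed by their product. It is therefore the line $\R\,p(\omega_s)$, whose pointwise
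stabilizer is $pW_{S\setminus s}p^{-1}$.
\end{proof}

For types $E_7$ and~$E_8$ we need a statement on lattices. It is a relative of known results on
subdiagrams of type~$E_6$, see~\cite{seven,fstu}; we give a direct proof. Recall that a positive
definite integral lattice spanned by vectors of norm~$2$ is an orthogonal sum of root lattices $A_k$,
$D_k$ and~$E_k$, of determinants $k+1$, $4$ and~$9-k$ respectively.

\begin{lem}\label{lem:lattice}
Let $n\in\{7,8\}$ and let $R$ be a basis of the root lattice~$E_n$ that consists of roots. Then some
$n-1$ elements of~$R$ span a lattice of type~$E_{n-1}$.
\end{lem}

\begin{proof}
For $u\in R$ let $L_u$ be the lattice spanned by $R\setminus\{u\}$. By the list above, $L_u$ is of
type~$E_{n-1}$ if and only if $\det L_u=10-n$. If $M$ is spanned by a subset of $R\setminus\{u\}$ and
$x$ is the orthogonal projection of~$u$ to the linear span of~$M$, then
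\begin{equation}\label{eq:det}
  \det(M+\Z u)=\det M\cdot(2-|x|^2).
\end{equation}
The graph on~$R$ that joins non-orthogonal roots is connected. Let $u$ be a leaf of a spanning tree
of this graph, so that $L_u$ is irreducible. We may assume that $L_u$ is of type $D$ or~$A$. Let $x$
be the projection of~$u$ to the span of~$L_u$; it lies in the dual lattice of~$L_u$. For
$v\in R\setminus\{u\}$, the lattice~$M_v$ spanned by $R\setminus\{u,v\}$ is the intersection of~$L_u$
with a hyperplane, and $L_v=M_v+\Z u$.

\smallskip\noindent
\emph{Case 1: $L_u$ is of type~$D_r$, where $r=n-1$.}
Identify $L_u$ with the vectors of~$\Z^r$ with even sum. By~\eqref{eq:det} we have $|x|^2=r/4$, which
is not an integer. The dual lattice is $\Z^r\cup(\Z+\frac12)^r$, so all coordinates of~$x$
are~$\pm\frac12$. Regard a root $\pm e_i\pm e_j$ of $R\setminus\{u\}$ as an edge~$ij$. This gives a
connected multigraph with $r$ points and $r$ edges. Either it has a point of degree one or it is a
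cycle.

Suppose that $v$ is the only edge at the point~$i$. Then $M_v=L_u\cap e_i^\perp$ is of
type~$D_{r-1}$, and~\eqref{eq:det} gives $\det L_v=4\bigl(2-\frac{r-1}4\bigr)=10-n$.

Suppose that the multigraph is a cycle. The roots are linearly independent, so after renumbering and
changing signs of coordinates and of roots they are $v_k=e_k-e_{k+1}$ for $k<r$ and $v_r=e_r+e_1$.
Put
\[
  \varepsilon_k=-(e_1+\dots+e_k)+(e_{k+1}+\dots+e_r),\qquad 0\le k\le r .
\]
For $1\le k\le r$ the lattice $M_{v_k}=L_u\cap\varepsilon_k^\perp$ is of type~$A_{r-1}$. So
\[
  \det L_{v_k}
  =r\Bigl(2-\frac r4+\frac{\langle x,\varepsilon_k\rangle^2}{r}\Bigr)
  =2r-\frac{r^2}4+\langle x,\varepsilon_k\rangle^2 .
\]
Consecutive numbers $\langle x,\varepsilon_k\rangle$ differ by~$\pm1$, and
$\varepsilon_r=-\varepsilon_0$. Hence $|\langle x,\varepsilon_k\rangle|\le\frac12$ for some $k\ge1$.
This absolute value is $0$ if $r=6$ and $\frac12$ if $r=7$. Accordingly $\det L_{v_k}$ is $3$ or~$2$,
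which equals $10-n$.

\smallskip\noindent
\emph{Case 2: $L_u$ is of type~$A_{n-1}$.}
Identify $L_u$ with the vectors of~$\Z^n$ with sum zero. The roots of $R\setminus\{u\}$ are the edges
of a tree on $n$ points. The inner product of~$u$ with a root of~$L_u$ is $0$ or~$\pm1$, so $x$ is
the projection of the indicator vector of a set~$K$ of points. With $k=|K|$,
equation~\eqref{eq:det} reads $9-n=2n-k(n-k)$. Thus $k\in\{3,n-3\}$, and replacing $u$ by~$-u$ if
necessary we may assume $k=3$.

Let $v$ be the edge at a leaf~$i$ of the tree and put $k'=|K\setminus\{i\}|$. Then $M_v$ is of
type~$A_{n-2}$ and
\[
  \det L_v=2(n-1)-k'(n-1-k').
\]
For $k'=3$ this is $10-n$. For $k'=2$ it is~$4$. In that case $L_v$ is irreducible, because $M_v$ is
irreducible and $u$ is not orthogonal to it. So $L_v$ is of type~$D_{n-1}$, and Case~1 applies with
$v$ in place of~$u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ears}]
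In each of the six types we specify a generator~$s_0$ and show that every cluster contains a position
with letter~$s_0$. This suffices, since $h$ is even and $Q$ contains each letter $h/2+1$ times.

Fix a cluster and let $r_1,\dots,r_n$ be as in Lemma~\ref{lem:reflections}. Since they generate the
irreducible group~$W$, the graph joining non-commuting pairs among them is connected. By the lemma it
is enough to find $n-1$ of them whose common fixed line can only have a stabilizer conjugate
to~$W_{S\setminus s_0}$ and to no other~$W_{S\setminus s}$.

\smallskip\noindent
\emph{Type $B_n$.} Let $s_0$ be the generator with $\omega_{s_0}\in\R e_1$. At least one $r_i$ has a
root~$e_k$, as otherwise they generate a subgroup of type~$D_n$ or smaller. The roots $e_k\pm e_l$ of
the others must connect the $n$ coordinates. So there is exactly one root~$e_k$, and the others form
a tree. Omit the reflection whose root is the edge at a leaf $l\ne k$. The remaining ones fix~$e_l$,
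and $\omega_{s_0}$ is the only fundamental weight that is conjugate to a multiple of~$e_l$.

\smallskip\noindent
\emph{Types $E_7$ and $E_8$.} Let $W_{S\setminus s_0}$ be of type~$E_{n-1}$. The roots of the~$r_i$
span a $W$-stable lattice containing a root, so they form a basis of the root lattice. By
Lemma~\ref{lem:lattice}, $n-1$ of them span a lattice of type~$E_{n-1}$. The stabilizer of the line
orthogonal to this lattice contains a Weyl group of type~$E_{n-1}$, and every $W_{S\setminus s}$ with
$s\ne s_0$ has smaller order than that group.

\smallskip\noindent
\emph{Type $F_4$.} Call a reflection long or short according to its root, and let $s_0$ be the short
generator at the end of the diagram. There is a surjection from~$W$ to the symmetric group on three
letters that sends the short reflections to the identity. Hence two of the~$r_i$ are long and do not
commute. By symmetry the other two are short. By connectedness one of the short ones generates,
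together with the long ones, an irreducible group of rank~$3$. Only $W_{S\setminus s_0}$ is
irreducible and contains two non-commuting long reflections.

\smallskip\noindent
\emph{Types $H_3$ and $H_4$.} Let $W_{S\setminus s_0}$ be of type $I_2(5)$, respectively~$H_3$. If
all products $r_ir_j$ had order at most~$3$, their roots, scaled to norm~$2$, would have integral
inner products and would span a $W$-stable lattice. This is impossible, so some $r_ir_j$ has
order~$5$. In type~$H_3$ only $W_{S\setminus s_0}$ has an element of order~$5$. In type~$H_4$,
connectedness gives a third reflection such that the three generate an irreducible group of
rank~$3$. Only $W_{S\setminus s_0}$ is irreducible and has an element of order~$5$.
\end{proof}

\section{Polygons and the types $A$ and $D$}\label{sec:polygons}

We start with a general step. Let $\Delta$ be a flag simplicial sphere and let $f$ be a vertex. For a
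facet~$F$ of the link $\lk(f)$ there is a unique vertex $v(F)\ne f$ such that $F\cup\{v(F)\}$ is a
facet of~$\Delta$. It is not compatible with~$f$, because $\Delta$ is flag and $F\cup\{f\}$ is
maximal. The recolouring in the next proof is the usual argument for Mycielski's construction.

\begin{lem}\label{lem:mycielski}
Suppose that
\begin{enumerate}
\item[(i)] some facet~$\Lambda$ of~$\Delta$ contains neither~$f$ nor a vertex of~$\lk(f)$, and
\item[(ii)] any two facets $F,G$ of~$\lk(f)$ with $v(F)=v(G)$ have a common vertex.
\end{enumerate}
Then $\chi(\KG(\Delta))\ge\chi(\KG(\lk(f)))+1$.
\end{lem}

\begin{proof}
Let $\kappa$ be a proper colouring of~$\KG(\Delta)$ and call the colour of~$\Lambda$ white. For a
facet~$F$ of the link write $F^0=F\cup\{v(F)\}$ and $F^1=F\cup\{f\}$. By~(i), $F^1$ is not white.
Give $F$ the colour of~$F^0$ if that is not white, and the colour of~$F^1$ otherwise.

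Let $F$ and~$G$ be disjoint. The vertices $v(F)$ and~$v(G)$ lie outside the link and are distinct
by~(ii). So the pairs $(F^0,G^0)$, $(F^1,G^0)$ and $(F^0,G^1)$ are disjoint. In particular $F^0$
and~$G^0$ are not both white, so $F$ and~$G$ take their colours from one of these three pairs. We
obtain a proper colouring of $\KG(\lk(f))$ that does not use white.
\end{proof}

Now consider a polygon with corners $1,\dots,N$ in counterclockwise order, with at most one puncture.
The \emph{chord} $[i,j]$ is the arc that cuts off an unpunctured disc along the counterclockwise
boundary path from~$i$ to~$j$. This path must have at least $2$ sides. It has at most $N-2$ sides if
there is no puncture, in which case $[i,j]=[j,i]$, and at most $N-1$ sides if there is one. The
\emph{ear at~$i$} is the chord $[i-1,i+1]$, and every arc ending at~$i$ crosses it.

Without a puncture, the sets of pairwise non-crossing chords form the cluster complex of
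type~$A_{N-3}$,~\cite{fz}. With a puncture there are in addition two \emph{radii} from each corner to
the puncture, one \emph{plain} and one \emph{notched}. A chord is compatible with another arc if they
do not cross, and two radii are compatible if they have the same tag or the same corner. For $N\ge3$
this gives the cluster complex of type~$D_N$, where $D_3=A_3$, see~\cite{fst,schiffler}.

\begin{prop}\label{prop:lower}
In types $A_n$ and~$D_n$ we have $\chi(\KG(W))\ge n+1$.
\end{prop}

\begin{proof}
This is clear for~$A_1$. Let $N\ge5$ if there is no puncture and $N\ge4$ if there is one, and let
$f=[N,2]$ be the ear at~$1$. Its link consists of the other arcs that do not end at~$1$. This is the
complex of the polygon with corners $2,\dots,N$. By induction, first for type~$A$ and then for
type~$D$ starting from $D_3=A_3$, it is enough to check the hypotheses of Lemma~\ref{lem:mycielski}.

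For~(i) let $\Lambda$ consist of all chords $[1,j]$, together with both radii at~$1$ if there is a
puncture. These arcs are pairwise compatible, there are $n$ of them, and all of them cross~$f$.

For~(ii), note that $v=v(F)$ ends at~$1$. We exhibit an arc~$z$ of the link which depends only on~$v$
and is compatible with every other arc $g\in F$. Then $z\in F$ by maximality, and (ii) follows. Recall
that $g$ is compatible with~$v$ and does not end at~$1$. Up to the reflection that fixes the
corner~$1$, there are three cases.
\begin{enumerate}
\item[(a)] $v=[1,j]$ with $j\ge4$. Take $z=[2,j]$. If $g$ crossed~$z$, it would have an endpoint
among $3,\dots,j-1$. It would then lie in the disc cut off by~$v$. As it does not end at~$1$, it
would even lie in the disc cut off by~$z$, a contradiction.
\item[(b)] $v=[1,3]$. Take $z=[N,3]$, which is a chord by our assumption on~$N$. An arc
crossing~$z$ ends at $1$ or~$2$. But $g$ does not end at~$2$ either, since $v$ is the ear at~$2$.
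\item[(c)] $v$ is a radius. Let $z$ be the radius at~$2$ with the same tag. If $g$ is a radius, it
has this tag too. If $g$ is a chord crossing~$z$, then its boundary path contains~$2$ in its
interior. So $g$ ends at~$1$ or crosses~$v$, and both are excluded.\qedhere
\end{enumerate}
\end{proof}

In type~$A_n$ the matching upper bound is obtained by colouring a triangulation with the apex of its
triangle on a fixed side, see~\cite{mpzz}. For type~$D_n$ we first note that every cluster contains at
least two radii. Indeed, the chords of a cluster leave some corner visible from the puncture, so the
cluster contains a radius. If this radius were the only one, the other radius at the same corner
could be added.

\begin{prop}\label{prop:upperD}
In type $D_n$ we have $\chi(\KG(W))\le n+1$.
\end{prop}

\begin{proof}
A cluster that contains a chord triangulates the disc cut off by this chord, so it contains an ear.
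There are only two clusters without chords: the set~$R^+$ of all plain radii and the set~$R^-$ of all
notched radii.

Use $n-1$ colours for the stars of the ears at $2,\dots,n$. Every remaining cluster contains the ear
at~$1$ or is one of $R^+$ and~$R^-$. Colour it~$+$ if it contains a plain radius, and $-$ otherwise.
All clusters of colour~$+$ other than~$R^+$ share the ear at~$1$, and each of them meets~$R^+$. All
clusters of colour~$-$ other than~$R^-$ share the ear at~$1$ as well. Each of them contains a radius,
necessarily notched, and so meets~$R^-$. Thus both classes are intersecting.
\end{proof}

\section{The type $E_6$ and the proofs of the theorems}\label{sec:E6}

Number the diagram so that $1,3,4,5,6$ is a path and $2$ is attached to~$4$, and let
$S_0=\{1,4,6\}$. We have $h=12$, and conjugation by~$w_0$ reverses the path. We write a root by its
coefficients $x_1x_3x_4x_5x_6|x_2$. The definition of~$\beta$ gives
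\[
  \beta(s,t+1)=\sum_{s'\text{ adjacent to }s}\beta(s',t)-\beta(s,t-1),\qquad 2\le t\le 12,
\]
and therefore the following values.
\[
\begin{array}{c|cccccc}
 t          & 2 & 4 & 6 & 8 & 10 & 12\\ \hline
 \beta(1,t) & 10000|0 & 01100|0 & 00111|1 & 11110|0 & 01100|1 & 00011|0\\
 \beta(4,t) & 00100|0 & 11211|1 & 12321|1 & 12321|2 & 12221|1 & 01110|1\\[2mm]
 t          & 3 & 5 & 7 & 9 & 11 & 13\\ \hline
 \beta(3,t) & 11100|0 & 01211|1 & 11221|1 & 12210|1 & 01111|1 & 00010|0\\
 \beta(2,t) & 00100|1 & 11111|0 & 01210|1 & 11111|1 & 01110|0 & 00000|1
\end{array}
\]
The roots $\beta(6,t)$ and $\beta(5,t)$ are obtained from $\beta(1,t)$ and $\beta(3,t)$ by reversing
the first five digits. We name the $42$ vertices as follows:
\begin{align*}
 a_t&=\beta(1,t)=\beta(6,t+14) && (t\text{ even, modulo }28),\\
 b_t&=\beta(3,t)=\beta(5,t+14) && (t\text{ odd, modulo }28),\\
 g_t&=\beta(4,t)               && (t\text{ even, modulo }14),\\
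 d_t&=\beta(2,t)               && (t\text{ odd, modulo }14).
\end{align*}
By~(C2), compatibility depends only on the two letters and on the difference of the subscripts.
Applying~(C3) to the negative simple roots $a_0,b_1,g_0,d_1$, we read off the compatible differences.
They are taken modulo~$28$ if both letters are $a$ or~$b$, and modulo~$14$ otherwise.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
   & a & b & g & d\\ \hline
 a & \pm4,\pm6,\pm10,\pm12,14 & \pm1,\pm5,\pm11,\pm13 & 0,\pm2 & \pm1,\pm3,7\\
 b &   & \pm12,14 & \pm1 & 0,\pm2\\
 g &   &          & \text{none} & \pm1\\
 d &   &          &      & \pm4
\end{array}
\end{equation}
Since the complex is flag, any six pairwise compatible vertices form a cluster.

\begin{lem}\label{lem:E6upper}
Every cluster contains at least two vertices~$a_t$, and it contains one of the nine vertices
$a_{10},a_{12},\dots,a_{26}$.
\end{lem}

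\begin{proof}
By~\eqref{eq:table}, a cluster contains at most two vertices~$b_t$. It contains at most one~$g_t$, at
most two~$d_t$, and not both a~$g_t$ and two~$d_t$. So at most four of its six vertices are not of the
form~$a_t$. This is the first claim.

Suppose that all its vertices~$a_t$ lie in $\{a_0,a_2,a_4,a_6,a_8\}$. No three of these are pairwise
compatible, so the cluster contains two vertices $b_t$ and~$b_{t'}$. The link of $b_1=-\alpha_3$ is
of type $A_1\times A_4$, and the vertices of its first factor are $a_0$ and~$a_2$. By~(C2) the cluster
thus contains one of~$a_{t\pm1}$ and one of~$a_{t'\pm1}$. The cyclic distance of $t$ and~$t'$ is at
least~$12$, so the subscripts of these two vertices have distance at least~$10$. This is a
contradiction.
\end{proof}

\begin{lem}\label{lem:E6lower}
In type~$E_6$ the graph $\KG(W)$ is not $7$-colourable.
\end{lem}

\begin{proof}
For even~$t$ we have the clusters
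\begin{align*}
  C_t&=\{a_t,\,a_{t+14},\,b_{t+1},\,b_{t+15},\,g_t,\,d_{t+1}\} && (t\text{ modulo }14),\\
  Z_t&=\{a_t,\,a_{t+16},\,b_{t+1},\,b_{t+15},\,g_t,\,d_{t+1}\} && (t\text{ modulo }28).
\end{align*}
By~\eqref{eq:table} we also have the two disjoint clusters
\[
  X=\{a_0,a_4,a_{10},a_{16},a_{22},b_{-1}\},\qquad
  X'=\{a_{14},a_{18},a_{24},a_2,a_8,b_{13}\}.
\]

Suppose that there is a proper colouring with seven colours. The seven clusters~$C_t$ are pairwise
disjoint, so they use all colours. Among them $Z_t$ meets only $C_t$ and~$C_{t+2}$, so it has the
colour of one of these two. The clusters $Z_t$ and~$Z_{t+2}$ are disjoint. Hence, if $Z_t$ has the
colour of~$C_{t+2}$, then $Z_{t+2}$ has the colour of~$C_{t+4}$. Going around the cycle, we see that
either every~$Z_t$ has the colour of~$C_t$ or every~$Z_t$ has the colour of~$C_{t+2}$. In both cases
each colour class contains exactly one of the seven pairs $\{Z_t,Z_{t+14}\}$.

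Let $\{Z_t,Z_{t+14}\}$ be the pair in the class of~$X$, so that $X$ meets both clusters. Suppose that
$X$ contains neither $b_{t+1}$ nor~$b_{t+15}$. Then it contains one of $a_t,a_{t+16}$ and one of
$a_{t+14},a_{t+2}$. The subscripts of two such vertices differ by $\pm2$ or~$14$, and $X$ contains no
such pair. Therefore $t+1\equiv-1\pmod{14}$. The same argument for~$X'$ gives
$t+1\equiv13\pmod{14}$, which is the same pair. So $X$ and~$X'$ have the same colour, although they
are disjoint.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:fractional}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In types $A_n$ and~$D_n$ we have $\lceil h/2\rceil\le n$, and the claim follows from
Proposition~\ref{prop:lower}, the type~$A$ colouring and Proposition~\ref{prop:upperD}. In type~$E_6$
it follows from Lemmas~\ref{lem:E6upper} and~\ref{lem:E6lower}.

In all other types $\lceil h/2\rceil\ge n$, so the lower bound is Lemma~\ref{lem:columns}. For $B_n$,
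$E_7$, $E_8$, $F_4$, $H_3$ and~$H_4$ the stars of the vertices from Proposition~\ref{prop:ears} give
the upper bound. In type~$I_2(m)$ the cluster complex is a cycle of length $m+2$, and
$\lceil m/2\rceil+1$ of its vertices meet all its edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
The lower bound is Lemma~\ref{lem:columns}. The upper bound is clear for~$A_1$, and it follows from
Proposition~\ref{prop:ears} in the types listed there. In each remaining type there is a set of $h+2$
vertices that meets every cluster at least twice:
\begin{itemize}
\item the $n+3$ ears in type~$A_n$ with $n\ge2$;
\item the $2n$ radii in type~$D_n$;
\item the $14$ vertices~$a_t$ in type~$E_6$, by Lemma~\ref{lem:E6upper};
\item all $m+2$ vertices in type~$I_2(m)$.
\end{itemize}
Give weight~$\frac12$ to the star of each of these vertices.
\end{proof}

\section{Remarks and Questions}\label{sec:remarks}

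\subsection{On type $E_6$}

The only value left undetermined is $\chi(\KG(E_6))\in\{8,9\}$, a question on a graph with $833$
vertices. Our proof of Lemma~\ref{lem:E6lower} uses that the clusters~$C_t$ exhaust the colours, and
it does not extend to eight colours. Is the chromatic number~$9$?

\subsection{On reducible groups}

If $W=W_1\times\dots\times W_k$, then $\Delta(W)$ is the join of the complexes~$\Delta(W_i)$, and
$\KG(W)$ is the categorical product of the graphs~$\KG(W_i)$. Its chromatic number is thus at most
$\min_i\chi(\KG(W_i))$. Does equality always hold?

\subsection{On generalized cluster complexes}

S.~Fomin and N.~Reading~\cite{fr} define complexes $\Delta^m(W)$ with $\Delta^1(W)=\Delta(W)$. It
would be interesting to know the chromatic numbers of their Kneser graphs in all types. The colouring
of Proposition~\ref{prop:upperD} relies on there being only two clusters without an ear, so type~$D$
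is likely to need a new idea.

\begin{thebibliography}{99}

\bibitem{bessis}
D.~Bessis, \emph{The dual braid monoid},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 647--683.

\bibitem{cls}
C.~Ceballos, J.-P.~Labb\'e and C.~Stump,
\emph{Subword complexes, cluster complexes, and generalized multi-associahedra},
J. Algebraic Combin. \textbf{39} (2014), 17--51.

\bibitem{cfz}
F.~Chapoton, S.~Fomin and A.~Zelevinsky,
\emph{Polytopal realizations of generalized associahedra},
Canad. Math. Bull. \textbf{45} (2002), 537--566.

\bibitem{fstu}
A.~Felikson, M.~Shapiro and P.~Tumarkin,
\emph{Skew-symmetric cluster algebras of finite mutation type},
J. Eur. Math. Soc. \textbf{14} (2012), 1135--1180.

\bibitem{fr}
S.~Fomin and N.~Reading,
\emph{Generalized cluster complexes and Coxeter combinatorics},
Int. Math. Res. Not. (2005), no.~44, 2709--2757.

\bibitem{fst}
S.~Fomin, M.~Shapiro and D.~Thurston,
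\emph{Cluster algebras and triangulated surfaces. Part~I: Cluster complexes},
Acta Math. \textbf{201} (2008), 83--146.

\bibitem{fz}
S.~Fomin and A.~Zelevinsky, \emph{$Y$-systems and generalized associahedra},
Ann. of Math. (2) \textbf{158} (2003), 977--1018.

\bibitem{hlt}
C.~Hohlweg, C.~Lange and H.~Thomas, \emph{Permutahedra and generalized associahedra},
Adv. Math. \textbf{226} (2011), 608--640.

\bibitem{leader_tan}
I.~Leader and T.~S.~Tan, \emph{Some results on intersecting families of triangulations},
arXiv:2610.39116.

\bibitem{lovasz}
L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy},
J. Combin. Theory Ser.~A \textbf{25} (1978), 319--324.

\bibitem{mpz}
A.~Molnar, C.~Pohoata and M.~Zheng, \emph{Kneser graphs of triangulations are Hamiltonian},
arXiv:2604.21888.

\bibitem{mpzz}
A.~Molnar, C.~Pohoata, M.~Zheng and D.~G.~Zhu,
\emph{A Lov\'asz--Kneser theorem for triangulations}, arXiv:2510.27689.

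\bibitem{mycielski}
J.~Mycielski, \emph{Sur le coloriage des graphes}, Colloq. Math. \textbf{3} (1955), 161--162.

\bibitem{ps}
V.~Pilaud and C.~Stump,
\emph{Brick polytopes of spherical subword complexes and generalized associahedra},
Adv. Math. \textbf{276} (2015), 1--61.

\bibitem{schiffler}
R.~Schiffler, \emph{A geometric model for cluster categories of type~$D_n$},
J. Algebraic Combin. \textbf{27} (2008), 1--21.

\bibitem{seven}
A.~I.~Seven, \emph{Orbits of groups generated by transvections over~$\mathbb F_2$},
J. Algebraic Combin. \textbf{21} (2005), 449--474.

\end{thebibliography}

\end{document}
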